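\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\tgon}{tgon}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{\bf Tropical curves of bounded gonality in the plane}
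\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Morrison, a smooth tropical plane curve with a hyperelliptic skeleton has a Newton polygon of lattice width $2$. We prove a counterpart for every gonality. If a modification of the skeleton has a finite harmonic morphism of degree $k$ to a tree, then the polygon has lattice width at most $3k-1$, whatever the genus, the triangulation, and the metric. Lattice width $2k-1$ does occur. We also bound the lattice width in terms of the divisorial gonality alone. The main step is an inequality of Castelnuovo--Severi type, which holds for tropical curves in any dimension, smooth or not.
\end{abstract}

\section{Introduction}
\label{intro}

A smooth tropical plane curve $C$ is dual to a regular unimodular triangulation of a lattice polygon $P$, its Newton polygon. It retracts onto a metric graph $G$, its \emph{skeleton}, whose genus is the number of interior lattice points of $P$. One polygon gives rise to many skeletons, and it is natural to ask which other invariants of $G$ are controlled by $P$. In this paper we study the gonality.

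For algebraic curves the answer is known. The \emph{lattice width} $\lw(P)$ is the least height of a horizontal strip that contains $P$ after a unimodular change of coordinates. Building on work of Kawaguchi \cite{Ka}, Castryck and Cools proved that a nondegenerate curve with Newton polygon $P$ has gonality $\lw(P)$, apart from an explicit list of triangles for which it is $\lw(P)-1$ \cite{CC12,CC17}.

A metric graph has two gonalities. The \emph{tree gonality} $\tgon(G)$ is the least degree of a finite harmonic morphism from a modification of $G$ to a tree. The \emph{divisorial gonality} $\dgon(G)$ is the least degree of a divisor of positive rank. We recall both definitions in Section \ref{section:background}. Always $\dgon(G)\leq\tgon(G)$. The two notions define the same hyperelliptic graphs \cite{Chan}, but they differ in degree $3$ \cite{MeZ}. For the skeleton of a smooth tropical plane curve, a linear projection of the plane gives $\tgon(G)\leq\lw(P)$.

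Lower bounds are harder, since gonality can drop under tropicalization. Morrison proved that if $G$ is hyperelliptic, then the interior lattice points of $P$ are collinear; equivalently, $\lw(P)=2$ \cite[Theorem 1.1]{Mo}. The case of genus $3$ is in \cite{BLMPR}. Thus every wider polygon of genus at least $2$ forces $\dgon(G)\geq 3$. Leitz, Morrison, Newman-Taylor, and Wang conjectured that $\dgon(G)$ always equals the algebraic gonality, and showed that the corresponding moduli spaces have the same dimension in large genus \cite{LMNW}. Markwig and Zheng compared trigonal morphisms with plane embeddings in genus $3$ and $4$ \cite{MaZ}. Treewidth \cite{DG} and scramble number \cite{HJJS} give lower bounds for individual triangulations. We know of no result in this literature giving a lower bound that holds for all triangulations and grows with the lattice width. Our main result is a linear one.

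\begin{theorem}
\label{thm:tree}
If a smooth tropical plane curve with Newton polygon $P$ has a skeleton of tree gonality $k$, then
\[\lw(P)\leq 3k-1.\]
If $P$ is centrally symmetric, then $\lw(P)\leq 2k-1$.
\end{theorem}

In other words, the polygon determines the tree gonality up to a factor of $3$:
\[\tfrac13\lw(P)<\tgon(G)\leq\lw(P).\]
In particular, every smooth tropical plane curve of degree $d$ has tree gonality greater than $d/3$. Some constant factor must be lost here. The following example shows that $3k-1$ cannot be replaced by anything smaller than $2k-1$.

\begin{example}
\label{example:half}
Let $k\geq 3$, let $d=2k-1$, and let $P=\conv((0,0),(d,0),(0,d))$, so that $\lw(P)=d$. The segment from $(0,k)$ to $(d,0)$ is primitive, and cuts $P$ into two triangles. Refine this regular subdivision to a regular unimodular triangulation, and let $C$ be any dual tropical curve. The segment is dual to a bridge. Cutting the bridge at its midpoint $z$ splits $C$ into parts $C_1$ and $C_2$, where $C_1$ is dual to the triangle containing the origin.

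Let $X$ and $Y$ be the coordinates on the plane containing $C$. Along an edge dual to a segment with vector $(\alpha,\beta)$, the function $X$ has slope $\pm\beta$, and $X-Y$ has slope $\pm(\alpha+\beta)$. On $C_1$, the function $X$ therefore has slope $k$ on the bridge, slope $1$ on $k$ parallel rays, and slope $0$ on the other rays. Discard the latter rays, and cut the former at a common value of $X$ beyond all vertices. At each vertex the outgoing slopes of $X$ sum to zero, and they do not all vanish. Hence $X$ is a nondegenerate harmonic morphism of degree $k$ onto a segment $I_1$, and $z$ is the only preimage of one endpoint. In the same way, $X-Y$ maps a truncation of $C_2$ with degree $k-1$ onto a segment $I_2$, with $z$ the only preimage of one endpoint.

Glue $I_1$ to $I_2$ at the images of $z$, and attach one extra copy of $I_2$ to the curve at $z$. This gives a nondegenerate harmonic morphism of degree $k$, so $\tgon(G)\leq k$ by Lemma \ref{lemma:graft}. A smooth algebraic plane curve of degree $d$ has gonality $2k-2>k$, so the equality proposed in \cite[Conjecture 1.1]{LMNW} does not hold here.
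\end{example}

Theorem \ref{thm:tree} also constrains algebraic curves that are not assumed to lie in the plane.

\begin{corollary}
Let $G$ be the skeleton of a smooth tropical plane curve of genus at least $2$ with Newton polygon $P$. Let $\mathcal{X}$ be a smooth projective curve over a complete, algebraically closed, non-Archimedean field whose minimal skeleton is isometric to $G$. Then $\mathcal{X}$ has gonality greater than $\lw(P)/3$.
\end{corollary}

\begin{proof}
A morphism $\mathcal{X}\to\mathbb{P}^1$ of degree $k$ induces a finite harmonic morphism of degree $k$ from a modification of $G$ to a tree \cite{ABBR}. Hence $k\geq\tgon(G)>\lw(P)/3$.
\end{proof}

A divisor of positive rank need not come from a morphism to a tree, so Theorem \ref{thm:tree} does not apply to divisorial gonality. Our second result shows that this invariant also bounds the lattice width.

\begin{theorem}
\label{thm:divisorial}
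If a smooth tropical plane curve with Newton polygon $P$ has a skeleton of divisorial gonality $k$, then $\lw(P)<2^{50k}$.
\end{theorem}

Thus $\dgon(G)$ tends to infinity with $\lw(P)$, uniformly over all triangulations and metrics. We do not obtain the optimal bound in either theorem, and for $k=2$ the result of \cite{Mo} is sharper than both. The best coefficient of $k$ in Theorem \ref{thm:tree} lies between $2$ and $3$. We suspect that it is $2$, and that a linear bound holds in Theorem \ref{thm:divisorial}, but we prove neither statement.

Our strategy is as follows. We regard the fibers of a map to a tree as configurations of $k$ chips moving in the plane. In Section \ref{section:sweeps} we use the sum of their pairwise distances to bound how often the chips can collide. In Section \ref{section:metric} we show that ramification forces collisions, which gives a genus bound for arbitrary tropical curves and proves Theorem \ref{thm:tree}. In Section \ref{section:combinatorial} we combine the collision bound with planarity to prove Theorem \ref{thm:divisorial}.

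\section{Background and definitions}
\label{section:background}

We first fix our conventions for metric graphs, and then for embedded curves.

All metric graphs are compact and connected, and the genus is the first Betti number. A \emph{direction} at a point $x$ is a germ of a segment leaving $x$, and $\val(x)$ is the number of directions at $x$. A graph of genus $g$ satisfies $\sum_x(\val(x)-2)=2g-2$. A \emph{modification} of a metric graph is obtained by attaching finitely many metric trees, each at one point.

A \emph{morphism} $\phi:\Gamma\to T$ to a metric tree is a continuous piecewise linear map with integer slopes. We write $m_e\geq 0$ for its slope along a direction $e$, and call $e$ \emph{contracted} if $m_e=0$. The morphism is \emph{finite} if no direction is contracted. For $x\in\Gamma$ and a direction $\tau$ at $\phi(x)$, let $a_\tau(x)$ be the sum of the slopes $m_e$ over the directions $e$ at $x$ that map to $\tau$. We say that $\phi$ is \emph{harmonic} if $a_\tau(x)$ is independent of $\tau$ for every $x$, and we then denote it by $m(x)$. In this case $\sum_{\phi(x)=t}m(x)$ does not depend on $t$, and is the \emph{degree} of $\phi$. A harmonic morphism is \emph{nondegenerate} if it is linear on the edges of a loopless model of $\Gamma$ in which every vertex has $m(x)\geq 1$.

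The tree gonality $\tgon(\Gamma)$ is the least degree of a finite harmonic morphism from a modification of $\Gamma$ to a tree. Some authors also impose a Riemann--Hurwitz condition \cite{CD}. This can only increase the minimum, so our lower bounds hold for that definition too. The following facts are standard.

\begin{lemma}
\label{lemma:graft}
Tree gonality is unchanged by modification. If $\Gamma$ has a nondegenerate harmonic morphism of degree $k$ to a tree, then $\tgon(\Gamma)\leq k$.
\end{lemma}

\begin{proof}
Given a harmonic morphism and a point $t$ of the target, we may attach a segment at $t$, and $m(x)$ copies of it at every $x$ above $t$. This preserves harmonicity and degree. If the morphism is finite, then $m(x)\geq1$ everywhere, so repeating the operation lets us enlarge the source to contain any prescribed attached trees. This proves the first claim. For the second, let $xy$ be a contracted edge of length $2\ell$. Perform the operation at $\phi(x)$ with a segment of length $\ell$, remove one new copy at $x$ and one at $y$, and fold the edge $xy$ onto the new segment in their place. Doing so for every contracted edge makes the morphism finite.
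\end{proof}

A \emph{divisor} is a finite integer combination of points, and we think of an effective divisor as a collection of chips. A \emph{rational function} $f$ is a continuous piecewise linear function with integer slopes. Its divisor $\ddiv(f)$ has as coefficient at $x$ the \emph{negative} of the sum of the outgoing slopes at $x$. A divisor $D$ has \emph{positive rank} if for each point $x$ there is an $f$ such that $D+\ddiv(f)$ is effective and has a chip at $x$. The least degree of such a divisor is $\dgon(\Gamma)$.

Now let $C\subset\RR^n$ be a tropical curve, that is, a connected, weighted, balanced, rational polyhedral complex of dimension one \cite{MS}. Cutting off each ray at one of its interior points leaves a compact graph $\Gamma\subset\RR^n$, which we call a \emph{truncation} of $C$. The length of an edge is its lattice length divided by its weight. A path leaving $x$ at unit speed in the direction $e$ then has velocity $v_e\in\ZZ^n\setminus\{0\}$, equal to the primitive direction vector times the weight. Distinct directions at $x$ have velocities that are not positive multiples of one another. The leaves of $\Gamma$ are the points where the rays were cut, and at a leaf $x$ we write $u_x$ for the velocity of the unique direction. At every other point the balancing condition reads
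\begin{equation}
\label{eq:balancing}
\sum_e v_e=0.
\end{equation}
Since $\Gamma$ is a modification of the skeleton $G$, we have $\tgon(\Gamma)=\tgon(G)$.

Suppose that $C$ is a smooth plane curve with Newton polygon $P$. Let $\Vol(P)$ be twice the area of $P$, let $g$ be its number of interior lattice points, and let $r$ be its number of boundary lattice points. Then $\Gamma$ has genus $g$, and it has $r$ leaves and $\Vol(P)$ trivalent points. We reserve the word \emph{vertex} of $\Gamma$ for the trivalent points. Thus
\begin{equation}
\label{eq:pick}
\Vol(P)=2g-2+r.
\end{equation}
The polygon defines the \emph{width norm}
\[\|v\|_P=\max_{p\in P}\langle v,p\rangle-\min_{p\in P}\langle v,p\rangle\]
on the plane containing $C$. It is piecewise linear, and its least value on $\ZZ^2\setminus\{0\}$ is $\lw(P)$. Let $b(P)$ be the sum of $\|u_x\|_P$ over the leaves of $\Gamma$.

\begin{lemma}
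\label{lemma:perimeter}
We have $r\lw(P)\leq b(P)\leq3\Vol(P)$. If $P$ is centrally symmetric, then $b(P)=2\Vol(P)$.
\end{lemma}

\begin{proof}
The first inequality holds term by term. For the second, translate $P$ so that its centroid is the origin. For a side $F$ of $P$, let $\ell_F$ be its lattice length, let $n_F$ be its primitive outer normal, and let $h_F=\max_{p\in P}\langle n_F,p\rangle$. The side $F$ contributes $\ell_F$ rays parallel to $n_F$, so $b(P)=\sum_F\ell_F\|n_F\|_P$. Cutting $P$ into triangles with a common apex at the origin gives $\Vol(P)=\sum_F\ell_Fh_F$. The centroid of a planar convex body lies in the middle third of every supporting strip \cite{BF}, so $\|n_F\|_P\leq3h_F$. In the centrally symmetric case $\|n_F\|_P=2h_F$.
\end{proof}

\section{Sweeps and collisions}
\label{section:sweeps}

In this section $\Gamma$ is a truncation of a tropical curve in $\RR^n$, and $\|\cdot\|$ is a piecewise linear norm on $\RR^n$. The following notion describes both the fibers of a harmonic morphism and the motion of chips between two equivalent divisors.

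\begin{definition}
\label{def:sweep}
A \emph{sweep} of degree $k$ consists of a morphism $\phi:\Gamma\to T$ to a tree, not necessarily harmonic, and effective divisors $D_t$ of degree $k$ on $\Gamma$, one for each $t\in T$, with the following property. When $t$ moves a sufficiently small distance $s$ in a direction $\tau$, then for each $x\in\phi^{-1}(t)$ and each direction $e$ at $x$ mapping to $\tau$, exactly $m_e$ of the chips of $D_t$ at $x$ move a distance $s/m_e$ along $e$. All other chips stay in place.
\end{definition}

Fix a sweep. For $x\in\Gamma$, let $M(x)=D_{\phi(x)}(x)$. For a direction $e$ at $x$, set $a_e=a_\tau(x)$ if $e$ maps to $\tau$, and $a_e=0$ if $e$ is contracted. The definition forces $M(x)\geq a_e$.

\begin{definition}
The \emph{collision number} at $x$ is
\begin{equation}
\label{eq:collision}
c(x)=\sum_e\big(M(x)-a_e\big)\|v_e\|+\sum_{\{e,e'\}}\|m_{e'}v_e-m_ev_{e'}\|.
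\end{equation}
The first sum is over all directions at $x$. The second is over unordered pairs of distinct, noncontracted directions at $x$ that map to the same direction of $T$.
\end{definition}

Every term of \eqref{eq:collision} is nonnegative, and every vector in it is a nonzero lattice vector. The next proposition bounds the total of the collision numbers by a quantity that only involves the rays. The idea of controlling collisions by a sum over pairs of particles is borrowed from the theory of conservation laws, where it goes back to Glimm \cite{Gl}.

\begin{proposition}
\label{prop:collisions}
For every sweep of degree $k$ and every finite set $S\subset\Gamma$,
\[\sum_{x\in S}c(x)\leq\sum_{x\text{ a leaf}}\big(k-M(x)\big)\|u_x\|.\]
\end{proposition}

\begin{proof}
Write $D_t=p_1+\cdots+p_k$, and set
\[J(t)=\sum_{i<j}\|p_i-p_j\|.\]
As $t$ leaves a given point in a given direction, each chip initially moves in $\RR^n$ with constant velocity, equal to $v_e/m_e$ or to $0$. Since $T$ is compact, $J$ is continuous and piecewise linear with finitely many pieces. Let $L(t)$ be the sum of the outgoing slopes of $J$ at $t$. Each linear piece contributes opposite slopes at its two ends, so $\sum_{t\in T}L(t)=0$. It therefore suffices to show that for each $t$, with $F=\phi^{-1}(t)$,
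\begin{equation}
\label{eq:local}
L(t)\geq\sum_{x\in F\cap S}c(x)-\sum_{\substack{x\in F\\ x\text{ a leaf}}}\big(k-M(x)\big)\|u_x\|.
\end{equation}

Choose a finite set $V\subset\Gamma$ containing $S$, the support of $D_t$, the points of valence other than $2$, and the boundary points of $F$. Then $F$ is a union of points of $V$ and of straight segments joining consecutive points of $V$.

We first consider pairs of chips of $D_t$ lying at the same point $x$. If $x\notin F$, they do not move. If $x\in F$, then in the direction $\tau$ there are $m_e$ chips with velocity $v_e/m_e$ for each $e$ mapping to $\tau$, and $M(x)-a_\tau(x)$ chips at rest. Summing over $\tau$, these pairs contribute to $L(t)$ exactly
\begin{equation}
\label{eq:same}
c(x)-M(x)\sum_{e\text{ contracted at }x}\|v_e\|.
\end{equation}

Next we consider pairs of chips at different points. For each $z\in\RR^n$, choose a linear functional $\omega_z$ with $\omega_z(z)=\|z\|$ and $|\omega_z(v)|\leq\|v\|$ for all $v$. We may do so with $\omega_{-z}=-\omega_z$ and $\omega_0=0$. Then
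\begin{equation}
\label{eq:convex}
\|z+v\|\geq\|z\|+\omega_z(v)\qquad\text{and}\qquad(\omega_z-\omega_{z'})(z-z')\geq0.
\end{equation}
Add up the velocities of all chips at $x$, over all directions $\tau$. The result is zero if $x\notin F$, and for $x\in F$ it is
\[\beta(x)=\sum_{e\text{ not contracted at }x}v_e.\]
By the first inequality of \eqref{eq:convex}, the pairs at different points contribute to $L(t)$ at least
\begin{equation}
\label{eq:different}
\sum_{y\in V}D_t(y)\sum_{x\in F\cap V}\omega_{x-y}(\beta(x)).
\end{equation}
By \eqref{eq:balancing}, the vector $\beta(x)$ is the negative of the sum of the velocities of the contracted directions at $x$, plus $u_x$ if $x$ is a leaf. We group the terms of the inner sum accordingly.

Let $[x,x']$ be one of the segments of $F$, with velocity $v$ pointing from $x$ to $x'$. Its two ends together contribute
\[(\omega_{x'-y}-\omega_{x-y})(v).\]
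Since $v$ is a positive multiple of $x'-x$, this is nonnegative by the second inequality of \eqref{eq:convex}. It equals $\|v\|$ when $y=x$ and when $y=x'$. A leaf $x\in F$ contributes $\omega_{x-y}(u_x)$, which is at least $-\|u_x\|$ and vanishes when $y=x$. Hence \eqref{eq:different} is at least
\[\sum_{x\in F\cap V}M(x)\sum_{e\text{ contracted at }x}\|v_e\|-\sum_{\substack{x\in F\\ x\text{ a leaf}}}\big(k-M(x)\big)\|u_x\|.\]
Adding \eqref{eq:same} for all $x\in F\cap V$, and using $c(x)\geq0$, we obtain \eqref{eq:local}.
\end{proof}

As a first application, we show that a rational function of small degree is constant on most of a wide plane curve. Call a point \emph{active} for $f$ if $f$ is not constant on any neighborhood of it.

\begin{corollary}
\label{cor:active}
Let $\Gamma$ be a truncation of a smooth tropical plane curve with Newton polygon $P$. If $D$ and $D+\ddiv(f)$ are effective divisors of degree $k$ on $\Gamma$, then at most $3k\Vol(P)/\lw(P)$ vertices are active for $f$.
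\end{corollary}

\begin{proof}
We may assume that $f$ is not constant. Let $T=f(\Gamma)$ and $\phi=f$, and set $D_t=D+\ddiv(\min(f,t))$. This divisor agrees with $D$ where $f>t$, and with $D+\ddiv(f)$ where $f<t$. At a point $x$ with $f(x)=t$, let $a_+$ and $a_-$ be the sums of the slopes $m_e$ over the ascending and the descending directions. Then
\[D_t(x)=D(x)+a_-=(D+\ddiv(f))(x)+a_+.\]
These formulas show that the divisors $D_t$ are effective and move as in Definition \ref{def:sweep}.

We use the width norm. At an active vertex $x$ we have $M(x)\geq1$. Since $T$ is an interval, either one of the three directions at $x$ is contracted, or two of them have the same image. In both cases $c(x)\geq\lw(P)$. By Proposition \ref{prop:collisions}, there are at most $k\,b(P)/\lw(P)$ such vertices, and Lemma \ref{lemma:perimeter} finishes the proof.
\end{proof}

\section{Metric obstructions for maps to trees}
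\label{section:metric}

When the target tree branches, a vertex of $\Gamma$ may have collision number zero. For this reason we count ramification instead of vertices. Let $\Gamma$ be a truncation of a tropical curve in $\RR^n$ of genus $g$, and let $\phi:\Gamma'\to T$ be a finite harmonic morphism from a modification of $\Gamma$. For $x\in\Gamma$, set
\[R(x)=2m(x)-2-\sum_e(m_e-1),\]
where the sum is over the directions at $x$ that lie in $\Gamma$. This vanishes for all but finitely many $x$. We first arrange that no ramification is hidden in the attached trees.

\begin{lemma}
\label{lemma:hurwitz}
If $k=\tgon(\Gamma)$, then $\phi$ can be chosen of degree $k$ and with
\[\sum_{x\in\Gamma}R(x)=2g-2+2k.\]
\end{lemma}

\begin{proof}
Start with any $\phi$ of degree $k$. A component $B$ of $\Gamma'\setminus\Gamma$ leaves some point $x\in\Gamma$ in a single direction $e$. Let $U$ be the component of $T\setminus\{\phi(x)\}$ into which $e$ maps. The component of $\phi^{-1}(U)$ that contains the start of $e$ avoids $x$, so it lies in $B$. By harmonicity it has the same degree over every point of $U$, and this degree is at least $m_e$.

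Replace each such $B$ by $m_e$ copies of $U$, attached at $x$ and mapped identically to $U$. The new morphism is finite and harmonic. Its degree is at most $k$, and hence is equal to $k$ by minimality. For this morphism, consider the quantity
\[\big(\val(y)-2\big)-m(y)\big(\val(\phi(y))-2\big)\]
at each point $y$ of the source. Its sum over all $y$ is $(2g-2)+2k$. It vanishes off $\Gamma$, where the morphism is a local isomorphism. At $y\in\Gamma$, the product $m(y)\val(\phi(y))$ is the sum of the slopes of all directions at $y$, and those directions not in $\Gamma$ have slope $1$. So there the quantity equals $R(y)$.
\end{proof}

Let $\rho:\Gamma'\to\Gamma$ be the retraction. The restriction of $\phi$ to $\Gamma$, together with the divisors
\[D_t=\sum_{\phi(y)=t}m(y)\,\rho(y),\]
is a sweep. Indeed, harmonicity distributes the $m(y)$ chips at $y$ over the directions mapping to $\tau$, and chips that travel in an attached tree are at rest after retraction. For this sweep $M(x)\geq m(x)\geq1$.

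\begin{lemma}
\label{lemma:ramification}
Suppose that $\|v\|\geq\lambda>0$ for all nonzero $v\in\ZZ^n$. Then $c(x)\geq\lambda R(x)$ for every $x\in\Gamma$ that is not a leaf.
\end{lemma}

\begin{proof}
Let $s\geq2$ be the valence of $x$ in $\Gamma$, let $a$ be the sum of the slopes of these $s$ directions, and write $m=m(x)$. Then
\[R(x)=2m-a+s-2.\]
Let $q$ be the number of distinct images of the $s$ directions.

Suppose first that $q\geq2$. Keeping one term for each image direction, we see that the first sum in \eqref{eq:collision} is at least $\lambda(qm-a)$. The second sum has at least $s-q$ terms, each at least $\lambda$. Thus
\[c(x)-\lambda R(x)\geq\lambda(q-2)(m-1)\geq0.\]

Now suppose that $q=1$. Then $m\geq a$, and the first sum is at least $2\lambda(m-a)$. For each direction $e$, the balancing condition gives
\[\sum_{e'\neq e}(m_{e'}v_e-m_ev_{e'})=(a-m_e)v_e+m_ev_e=av_e.\]
Apply the triangle inequality and sum over $e$. Each pair is counted twice, so the second sum in \eqref{eq:collision} is at least $\lambda sa/2$. Since $a\geq s\geq2$, we conclude that
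\[c(x)-\lambda R(x)\geq\lambda\Big(\frac{sa}{2}-a-s+2\Big)=\frac{\lambda}{2}(s-2)(a-2)\geq0.\qedhere\]
\end{proof}

The classical Castelnuovo--Severi inequality says that a curve with maps of degrees $k$ and $w$ to $\mathbb{P}^1$ that generate its function field has genus at most $(k-1)(w-1)$. In the following analog, the embedding plays the role of the second map. No smoothness or independence hypothesis is needed.

\begin{theorem}
\label{thm:genus}
Let $\Gamma$ be a truncation of a tropical curve in $\RR^n$, with genus $g$ and tree gonality $k$. Let $\|\cdot\|$ be a piecewise linear norm with $\|v\|\geq\lambda>0$ for all nonzero $v\in\ZZ^n$, and let $b$ be the sum of $\|u_x\|$ over the leaves of $\Gamma$. Then
\[\lambda\,(2g-2+2k)\leq(k-1)\,b.\]
\end{theorem}

\begin{proof}
Choose $\phi$ as in Lemma \ref{lemma:hurwitz}, and take the associated sweep. At a leaf $x$ with direction $e$, we have $R(x)=2m(x)-1-m_e\geq0$ and $c(x)=(M(x)-m_e)\|u_x\|$. Hence
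\[c(x)-\big(k-M(x)\big)\|u_x\|\geq\big(R(x)+1-k\big)\|u_x\|\geq\lambda R(x)-(k-1)\|u_x\|.\]
Apply Proposition \ref{prop:collisions} to a finite set containing the leaves and all points with $R(x)\neq0$. Using the last inequality at the leaves and Lemma \ref{lemma:ramification} elsewhere, we find
\[0\geq\lambda\sum_{x\in\Gamma}R(x)-(k-1)b=\lambda(2g-2+2k)-(k-1)b.\qedhere\]
\end{proof}

The coefficient $k-1$ is optimal for every $k\geq2$. To see this, take the maximum norm, $\lambda=1$, and a smooth plane curve with Newton polygon $[0,\ell]\times[0,k]$. It has $g=(k-1)(\ell-1)$ and $b=2\ell+2k$. Its tree gonality is at most $k$, and the theorem shows that it is exactly $k$ once $\ell>(k-1)^2$. The ratio of the two sides then tends to $1$ as $\ell$ grows.

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Apply Theorem \ref{thm:genus} to the width norm, with $\lambda=\lw(P)$, and add the inequality $r\lw(P)\leq b(P)$. By \eqref{eq:pick}, the result is
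\[\lw(P)\big(\Vol(P)+2k\big)\leq k\,b(P).\]
Lemma \ref{lemma:perimeter} now gives $\lw(P)<3k$ in general, and $\lw(P)<2k$ if $P$ is centrally symmetric.
\end{proof}

This proof uses smoothness only to know that the genus of the curve is the number of interior lattice points of $P$. Theorem \ref{thm:tree} therefore holds for every tropical plane curve with that property.

\section{Combinatorial obstructions for divisors}
\label{section:combinatorial}

Throughout this section, $\Gamma$ is a truncation of a smooth tropical plane curve $C$ with Newton polygon $P$. A divisor of positive rank can send a chip to any vertex. By Corollary \ref{cor:active}, each such move involves few vertices. We will show that these vertices are also joined to the others by few edges, and that such sets cannot reach every vertex.

We begin by discarding most of the bridges. Choose three corners of $P$ that span a triangle $\Theta$ of maximal area. Then $P$ lies in the triangle whose sides have these corners as midpoints, so $\Theta$ has at least a quarter of the area of $P$. For each of the three corners, choose a triangle of the triangulation containing it, and let $z_1,z_2,z_3$ be the dual vertices of $\Gamma$. Whenever a bridge of $\Gamma$, possibly a truncated ray, has all the $z_i$ on one side, delete the bridge together with its other side. Call the remaining connected plane graph $\Gamma_0$. Its vertices and edges are those it inherits from $\Gamma$; we do not smooth over points of valence $2$.

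\begin{lemma}
\label{lemma:core}
The graph $\Gamma_0$ has the following properties.
\begin{itemize}
\item[(i)] It has at least $\Vol(P)/4$ vertices.
\item[(ii)] Each side of each bridge of $\Gamma_0$ contains some $z_i$.
\item[(iii)] If exactly two edges of $\Gamma_0$ leave a set of vertices, then both border the unbounded face.
\end{itemize}
\end{lemma}

\begin{proof}
A bounded bridge of $C$ is dual to a segment cutting $P$ into two convex pieces. If we delete the bridge, then the piece we keep contains the three chosen corners, and so contains $\Theta$. Hence the triangles dual to the vertices of $\Gamma_0$ cover $\Theta$, which proves (i). Property (ii) holds by construction, since a bridge of $\Gamma_0$ is a bridge of $\Gamma$.

Each deleted part of $C$ contains a ray, and so lies in the unbounded face of $\Gamma_0$. The bounded faces of $\Gamma_0$ are therefore faces of $C$, and are convex polygons. Suppose that one of the two edges in (iii) lies between two bounded faces. The boundary cycle of each of these faces must use the other edge as well. The corresponding lattice points would then be joined by two edges of the triangulation, which is impossible. (This is the crowdedness obstruction of \cite[\S3]{Mo}.)
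\end{proof}

The next proof is a count of sign changes, in the style of Cauchy's rigidity theorem.

\begin{proposition}
\label{prop:boundary}
Let $E$ and $E+\ddiv(f)$ be effective divisors of degree $k\geq1$ on $\Gamma_0$. Then at most $18k-1$ edges of $\Gamma_0$ join a vertex that is active for $f$ to one that is not.
\end{proposition}

\begin{proof}
We may assume that $f$ is not constant. Call the points in the support of $\ddiv(f)$ \emph{singular}. There are at most $2k$ of them, so at most $6k$ closed edges contain one. Call a connected component of a level set of $f$ a \emph{plateau}. Call a nonsingular vertex a \emph{gate} if it has one ascending, one descending, and one constant direction.

Consider an edge without singular points that joins an active vertex $x$ to an inactive vertex $y$. Then $f$ is constant on this edge, and $x$ is a gate of the plateau containing $y$. Each gate arises from at most one such edge. So it suffices to show that the plateaus containing an inactive vertex have at most $12k-1$ gates in total.

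Subdivide $\Gamma_0$ at the singular points, so that $f$ is linear on each edge. In each plateau that contains an edge, contract a spanning tree and delete the remaining edges. This gives a connected plane graph $H$ whose vertices are plateaus. Orient its edges in the direction of increasing $f$. A \emph{corner} of $H$ is an angle between cyclically consecutive edges at a vertex. It is \emph{mixed} if one of these edges enters the vertex and the other leaves it. Let $\alpha(Q)$ be the number of mixed corners at the vertex $Q$, which is even, and let $\gamma(F)$ be the number of unmixed corners in the face $F$. There are twice as many corners as edges, so Euler's formula gives
\[\sum_Q\big(\alpha(Q)-2\big)+\sum_F\big(\gamma(F)-2\big)=-4.\]
Every face has $\gamma(F)\geq2$, since $f$ has a maximum and a minimum along its boundary. If $\alpha(Q)=0$, then $Q$ is a source or a sink, and so contains a singular point. This happens at most $2k$ times. Writing $F_\infty$ for the unbounded face, we obtain
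\begin{equation}
\label{eq:euler}
\sum_{\alpha(Q)\geq4}\big(\alpha(Q)-2\big)+\gamma(F_\infty)\leq4k-2.
\end{equation}

A gate is a leaf of its plateau $Q$. Its two nonconstant edges thus remain consecutive in $H$, where they form a mixed corner. Hence $Q$ has at most $\alpha(Q)$ gates. In particular, a plateau with $\alpha(Q)\geq4$ has at most $2(\alpha(Q)-2)$ gates. The plateaus with $\alpha(Q)\leq2$ that contain a singular point have at most $4k$ gates in total.

It remains to consider a plateau $Q$ with $\alpha(Q)\leq2$ that contains an inactive vertex and no singular point. Every nonconstant edge meeting $Q$ does so at a gate, and $Q$ has either one gate or two. The edges of $\Gamma_0$ leaving the set of inactive vertices of $Q$ are exactly the constant edges at these gates. If there is one gate, then this edge is a bridge, and $Q$ contains some $z_i$ by Lemma \ref{lemma:core}(ii). There are at most three such plateaus. If there are two gates, then $Q$ has four corners in $H$. Two of them are the mixed corners at the gates. The other two are therefore unmixed, and they lie in the faces on the two sides of the constant edge at either gate. By Lemma \ref{lemma:core}(iii), one of them lies in $F_\infty$. So there are at most $\gamma(F_\infty)$ such plateaus.

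By \eqref{eq:euler}, the total number of gates in question is at most $2(4k-2)+4k+3=12k-1$.
\end{proof}

The last ingredient is a form of Marx's anti-isolation lemma, from the theory of important separators \cite{Marx,PW}. We include a proof, which is the branching argument of \cite{CLL}.

\begin{lemma}
\label{lemma:isolation}
Let $o$ and $o'$ be distinct vertices of a finite multigraph, and let $K\geq0$ be an integer. Call a set of vertices \emph{admissible} if it contains $o$ but not $o'$, it induces a connected subgraph, and at most $K$ edges leave it. Then at most $K4^K$ of the edges at $o'$ have their other endpoint in some admissible set.
\end{lemma}

\begin{proof}
Let $\delta(A)$ be the number of edges leaving a set $A$, and let $\mu$ be the minimum of $\delta(A)$ over all sets containing $o$ but not $o'$. We prove the bound $K2^{2K-\mu}$ by induction on $2K-\mu$. If $\mu>K$, and in particular if $2K-\mu<0$, there are no admissible sets.

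Assume that $\mu\leq K$, and let $A$ be a largest set attaining the minimum. If $Z$ is admissible, then submodularity gives
\[\delta(Z\cup A)\leq\delta(Z)+\delta(A)-\delta(Z\cap A)\leq\delta(Z).\]
So if we identify all of $A$ with $o$ and discard loops, admissible sets remain admissible. We may thus assume that $\{o\}$ is the only set attaining the minimum. If every edge at $o$ ends at $o'$, then $\{o\}$ is the only admissible set, and we count $\mu\leq K$ edges.

Otherwise choose an edge $ow$ with $w\neq o'$. Admissible sets containing $w$ remain admissible when this edge is contracted, which increases $\mu$. Those not containing $w$ are admissible for the parameter $K-1$ when the edge is deleted, which decreases $\mu$ by at most $1$. By induction, each kind accounts for at most $K2^{2K-\mu-1}$ edges.
\end{proof}

We can now bound the lattice width in terms of the divisorial gonality.

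\begin{proof}[Proof of Theorem \ref{thm:divisorial}]
Let $D$ be an effective divisor of degree $k$ and positive rank on the skeleton. A chip moves freely along attached trees, so $D$ has positive rank on $\Gamma$ as well. For each vertex $v$ of $\Gamma_0$, choose a rational function $f_v$ on $\Gamma$ such that $D+\ddiv(f_v)$ is effective and has a chip at $v$.

Let $\pi:\Gamma\to\Gamma_0$ collapse each deleted part to the vertex where it is attached, and let $E=\pi_*D$. Write $h_v$ for the restriction of $f_v$ to $\Gamma_0$. Then $\ddiv(h_v)=\pi_*\ddiv(f_v)$, so $E+\ddiv(h_v)$ is effective and has a chip at $v$. If $E$ has a chip at $v$, set $Z_v=\{v\}$. Otherwise let $Z_v$ be the set of vertices of $\Gamma_0$ that are active for $h_v$. In both cases $v\in Z_v$, and by Proposition \ref{prop:boundary} at most $18k-1$ edges of $\Gamma_0$ leave $Z_v$. A vertex that is active for $h_v$ is active for $f_v$. Hence by Corollary \ref{cor:active},
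\[|Z_v|\leq s:=\frac{3k\Vol(P)}{\lw(P)},\]
where $s\geq1$ by Lemma \ref{lemma:perimeter}.

Say that distinct vertices $v$ and $w$ \emph{conflict} if $w\in Z_v$ or $v\in Z_w$. Among any $N$ vertices there are at most $N(s-1)$ conflicts, so one of them conflicts with at most $2s-2$ of the others. Choosing such vertices greedily, and using Lemma \ref{lemma:core}(i), we obtain a set $Y$ without conflicts such that
\begin{equation}
\label{eq:many}
|Y|\geq\frac{\Vol(P)/4}{2s}=\frac{\lw(P)}{24k}.
\end{equation}

Now add two new vertices $o$ and $o'$ to the graph $\Gamma_0$. Join $o'$ to each vertex of $Y$. Join $o$ to each vertex carrying a chip of $E$, and to both endpoints of each edge with a chip of $E$ in its interior. At most $2k$ edges meet $o$.

We claim that each $Z_v\cup\{o\}$ induces a connected subgraph. This is clear if $E$ has a chip at $v$. Otherwise, let $x\in Z_v$ be a vertex not adjacent to $o$. Then $E$ has no chip at $x$ or in the interior of an edge at $x$, so $\ddiv(h_v)$ is nonnegative there. Since $x$ is active, $h_v$ descends along some edge at $x$. It is concave on this edge, so it descends all the way to the other endpoint. That endpoint lies in $Z_v$ and has a smaller value of $h_v$. Repeating this step, we reach a neighbor of $o$, which proves the claim.

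For $y\in Y$ we have $Z_y\cap Y=\{y\}$. So at most $(18k-1)+2k+1=20k$ edges leave $Z_y\cup\{o\}$, and this set is admissible for $K=20k$. Lemma \ref{lemma:isolation} gives $|Y|\leq20k\cdot4^{20k}$. Together with \eqref{eq:many}, this yields
\[\lw(P)\leq480\,k^2\,2^{40k}<2^{50k}.\qedhere\]
\end{proof}

\end{document}
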